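# Matrices with restricted entries: a flag formula and positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewis, Liu, Morales, Panova, Sam and Zhang showed that matrices over $\mathbb F_q$ with restricted support are a $q$-analogue of rook placements, in the sense of a congruence modulo $q-1$. We refine this congruence to an exact positive formula for all $q$-hit numbers of all boards. We prove that the first three coefficients in powers of $q-1$ are nonnegative for every board, and that all coefficients are nonnegative for chordal bipartite boards and their complements. Positivity in powers of $q$ fails even for 123-avoiding permutations. We also extend their identity between symmetric and skew-symmetric matrices to every chordal pattern of zeros.

## 1. Introduction

Let $\mathbb F=\mathbb F_q$, $x=q-1$ and $m\le n$. A *board* is a set $B\subseteq[m]\times[n]$, with complement $\overline B$. Let $N_r(B)$ count the matrices over $\mathbb F$ of rank $r$ supported in $B$, and put $M_r(B)=N_r(B)/x^r$.

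### Previous results

The $q$-analogue theorem of Lewis et al. [L+, Prop. 5.1] states that
$$M_r(B)\equiv \#\{\text{placements of $r$ nonattacking rooks on }B\}\pmod{x}.\tag{1}$$
That paper also counts invertible matrices with zero diagonal. It further shows that, in even size, invertible symmetric matrices with zero diagonal are as numerous as invertible alternating matrices.

Ravagnani [R] and Lewis and Morales [LM] generalized the zero-diagonal formula to
$$M_n(\overline B)=q^{\binom n2-|B|}\sum_r(-1)^r[n-r]_q!\,M_r(B)\qquad(m=n).\tag{2}$$
See [Go] for a recent account. Lewis and Morales defined the *$q$-hit numbers* $H_i(B)$ by an equation equivalent to
$$x^m\sum_iH_i(B)t^i=\sum_rN_r(B)\prod_{l=0}^{r-1}(t-q^l)\prod_{l=r}^{m-1}(q^n-q^l).\tag{3}$$
They proved that $H_m(B)=M_m(B)$ and $H_{m-i}(\overline B)=q^{in-|B|}H_i(B)$. They also extended (1) to $H_i(B)\equiv h_i(B)\pmod x$, where $h_i(B)$ counts placements of $m$ nonattacking rooks on $[m]\times[n]$ with exactly $i$ rooks in $B$.

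To my knowledge, the best further results are the following.

* **Nonnegativity.** Formula (3) gives $H_i(B)$ as an alternating sum. Lewis and Morales asked for a combinatorial interpretation and conjectured that $H_i(B)\ge0$ for all $B$ and $q$ [LM, §6]. For Ferrers boards they identified $H_i(B)$ with the Garsia–Remmel $q$-hit numbers.
* **Arbitrary boards.** The counts need not be polynomials in $q$ [St]. Chen and Selover [CS] showed that they agree with polynomials modulo $x^6$, and that the coefficient of $x$ in $H_i(B)$ is nonnegative.
* **Permutation diagrams.** For $I_w=\{(i,w_j):i<j,\ w_i<w_j\}$, the counts $M_r(\overline{I_w})$ are polynomials in $q$, but can have negative coefficients [LM]. Two replacements for positivity are proposed in [LM, §6]: positivity in powers of $x$, and positivity of $M_n(\overline{I_w})$ in powers of $q$ when $w$ avoids 123.
* **Symmetric matrices.** Cotardo, Gruica and Ravagnani [CGR] found identities linking symmetric and alternating matrices supported on Ferrers diagrams.

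### New results

Let $R_j=\{k:(j,k)\in B\}$ and $E_j=\langle e_k:k\in R_j\rangle\subseteq\mathbb F^n$. A *flag* is a sequence $0=V_0\subset\dots\subset V_m\subseteq\mathbb F^n$ with $\dim V_j=j$. Call step $j$ a *hit* if $E_j\cap V_j\ne E_j\cap V_{j-1}$, and a *miss* otherwise. Put
$$\operatorname{wt}(V_\bullet)=\sum_j\dim(E_j\cap V_{j-1})+\sum_{j\text{ a miss}}(j-1).$$

**Theorem 1.** For every board $B$ and prime power $q$:

(a) $\displaystyle H_i(B)=\sum_{\text{flags with exactly $i$ hits}}q^{\operatorname{wt}(V_\bullet)}.$

(b) There is an explicit statistic on the $m\times n$ matrices of rank $m$ that takes the value $i$ exactly $x^mH_i(B)$ times. It equals $m$ precisely on the matrices supported in $B$. On rook placements it counts the rooks in $B$.

(c) $H_i(B)>0$ if and only if $\min\{k:h_k(B)>0\}\le i\le\max\{k:h_k(B)>0\}$.

This gives the requested interpretation and proves the nonnegativity conjecture. For example, let $B$ be the $2\times2$ diagonal. The line $V_1=\langle e_1\rangle$ contributes $t^2$, the line $\langle e_2\rangle$ contributes $q^2$, and every other line contributes $t$. Thus $\sum H_it^i=t^2+(q-1)t+q^2$.

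**Theorem 2.** For every board, each of $M_r(B)$ and $H_i(B)$ is congruent modulo $x^3$ to $c_0+c_1x+c_2x^2$, where $c_0,c_1,c_2$ are nonnegative integers independent of $q$. The constant $c_0$ is the classical rook or hit number.

Call $B$ *chordal bipartite* if the bipartite graph with edge set $B$ has no induced cycle of length at least six. Examples include the diagonal, all skew shapes and all permutation diagrams.

**Theorem 3.** If $B$ is chordal bipartite, then $M_r(B)$, $M_r(\overline B)$, $H_i(B)$ and $H_i(\overline B)$ are polynomials in $x$ with nonnegative integer coefficients, for all $r$ and $i$.

**Theorem 4.** There is a 123-avoiding $w\in S_{60}$ for which $M_{60}(\overline{I_w})$ has a negative coefficient as a polynomial in $q$.

So, for permutation diagrams, the first proposed replacement is true and the second is false. I do not settle positivity in $x$ beyond $c_2$ for arbitrary boards whose counts happen to be polynomials.

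**Theorem 5.** Let $q$ be odd and let $G$ be a chordal graph on a vertex set $W\subseteq[n]$. Let $\operatorname{sym}_G(r)$ and $\operatorname{alt}_G(r)$ count the symmetric and the alternating $n\times n$ matrices $A$ of rank $r$ with $A_{ii}=0$ for $i\in W$ and $A_{ij}=0$ for every edge $ij$. Then
$$\operatorname{sym}_G(2s)+\operatorname{sym}_G(2s+1)=q^{n-|W|}\operatorname{alt}_G(2s).$$

The identity of [L+] is the case where $W=[n]$, $n=2s$ and $G$ has no edges. Chordality cannot simply be dropped. For $n=6$ and $G=K_{3,3}$ there are invertible symmetric matrices of this form, but no invertible alternating ones.

## 2. Proof of Theorem 1

**(a)** For $0\le r\le j$ put
$$p_{j,r}=\prod_{l=0}^{r-1}(t-q^l)\prod_{l=r}^{j-1}(q^j-q^l).$$
For $r\le j-1$ we have
$$p_{j,r}=q^{j-1-r}(q^j-q^r)\,p_{j-1,r},\qquad p_{j,r+1}=q^{j-1-r}(t-q^r)\,p_{j-1,r}.\tag{4}$$
For a subspace $U$ of dimension $j\le m$, let $P(U)$ be the sum of $t^{\text{hits}}q^{\operatorname{wt}}$ over flags $V_0\subset\dots\subset V_j=U$, using only the first $j$ steps. We claim that
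$$x^jP(U)=\sum_{u_1\in E_1\cap U,\ \dots,\ u_j\in E_j\cap U}p_{j,\operatorname{rk}(u_1,\dots,u_j)}.\tag{5}$$

This is trivial for $j=0$. For $j>0$, put $D=E_j\cap U$ and $d=\dim D$. Then $P(U)=\sum_V\omega(V)P(V)$, summed over the hyperplanes $V$ of $U$. Here $\omega(V)=q^{d+j-1}$ if $D\subseteq V$, and $\omega(V)=tq^{d-1}$ otherwise.

Expand each $x^{j-1}P(V)$ by induction. Fix $u_1,\dots,u_{j-1}$ with $u_i\in E_i\cap U$. Let $L$ be their span, $r=\dim L$ and $c=\dim(L\cap D)$. Exactly $(q^{j-r}-1)/x$ hyperplanes of $U$ contain $L$, and $(q^{j-r-d+c}-1)/x$ of these contain $D$. So this tuple contributes to $x^jP(U)$ the amount
$$\begin{aligned}
&p_{j-1,r}\left[tq^{d-1}(q^{j-r}-q^{j-r-d+c})+q^{d+j-1}(q^{j-r-d+c}-1)\right]\\
&\qquad=p_{j-1,r}\,q^{j-1-r}\left[t(q^d-q^c)+q^{j+c}-q^{d+r}\right]\\
&\qquad=q^cp_{j,r}+(q^d-q^c)p_{j,r+1},
\end{aligned}$$
by (4). This is also its contribution to the right side of (5), since $q^c$ of the $q^d$ vectors $u_j\in D$ lie in $L$. This proves (5).

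Now sum (5) over all $U$ of dimension $m$. A given $r$-dimensional subspace lies in $\prod_{l=r}^{m-1}(q^n-q^l)/(q^m-q^l)$ such spaces. The sum is therefore the right side of (3).

**(b)** For each pair of subspaces $D\subseteq U$ and each $v\in U\setminus D$, fix a complement $C(U,D,v)$ of $D$ in $U$ that contains $v$. For instance, extend $v$ greedily using the reduced echelon basis of $U$.

Start with the rows $v_1,\dots,v_m$ of a matrix of rank $m$. For $j=m,\dots,1$, let $V_j$ be the span of the current list $v_1,\dots,v_j$, put $D=E_j\cap V_j$, and proceed as follows.

* If $v_j\in D$, record a hit and discard $v_j$.
* Otherwise let $\varphi\in V_j^*$ satisfy $\varphi(v_j)=1$ and $\varphi(v_i)=0$ for $i<j$. Let $\varphi'$ vanish on $D$ and agree with $\varphi$ on $C(V_j,D,v_j)$. Replace $v_i$ by $v_i-\varphi'(v_i)v_j$ for each $i<j$, and discard $v_j$.

The statistic is the number of recorded hits. In the first case $D\not\subseteq V_{j-1}$, and in the second $V_{j-1}=\ker\varphi'\supseteq D$. So the recorded hits are the hits of the flag $V_\bullet$.

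Fix the flag and count the ways to undo step $j$. Put $d'=\dim(E_j\cap V_{j-1})$.

* At a hit we choose $v_j\in D\setminus V_{j-1}$, in $xq^{d'}$ ways.
* At a miss we choose $v_j\in V_j\setminus V_{j-1}$, in $xq^{j-1}$ ways, and this determines $\varphi'$. We then choose $\varphi|_D$ in $q^{d'}$ ways, which determines $\varphi$. Each old $v_i$ is the unique vector of $\ker\varphi$ congruent to the new $v_i$ modulo $v_j$.

Hence exactly $x^mq^{\operatorname{wt}(V_\bullet)}$ matrices produce $V_\bullet$, and (a) gives the count.

Hit steps do not alter the remaining rows, so all steps are hits exactly when the matrix is supported in $B$. For a rook placement, $\varphi$ already vanishes on $D$ at every miss. No row is then ever altered, and the statistic counts the rooks in $B$.

**(c)** Let $b=\max\{k:h_k(B)>0\}$. This is the largest number of nonattacking rooks that fit on $B$. Thus $N_r(B)=0$ for $r>b$, and (3) gives $H_i(B)=0$ for $i>b$. Reciprocity gives the vanishing below the minimum.

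Rook placements give coordinate flags with the same hits. Any two placements are connected by transpositions of columns, and each transposition changes the number of hits by at most two. A change by two occurs only if the two columns $k,l$ carry rooks in rows $j<j'$ and $B$ restricts to a $2\times2$ permutation pattern there. In that case replace row $j$ of the placement by $e_k+e_l$. The resulting flag has a miss at $j$, a hit at $j'$, and the same hits as before elsewhere. So every intermediate number of hits is attained by a flag. ∎

We also need a version for $M_r$. An *$r$-chain* is a sequence $0=V_0\subseteq\dots\subseteq V_m$ with $\dim V_m=r$, in which each step is either an equality or a hit that raises the dimension by one. Then
$$M_r(B)=\sum_{r\text{-chains}}q^{\sum_j\dim(E_j\cap V_{j-1})}.\tag{6}$$
Indeed, let $V_j$ be the span of the first $j$ rows of a matrix supported in $B$. Given the chain, row $j$ has $q^{\dim(E_j\cap V_{j-1})}$ choices at an equality, and $x$ times as many at a hit.

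## 3. Proof of Theorem 2

We count torus orbits as in [L+] and [CS], but apply the method to the sums in Theorem 1(a) and (6). In this section "chain" means a flag or an $r$-chain.

The diagonal matrices that map each $V_j$ into itself form a unital subalgebra of $\mathbb F^n$. This subalgebra consists of the functions constant on the blocks of some partition $\pi$ of $[n]$. Call the chain *connected* if $\pi$ has one block. A chain has partition $\pi$ exactly when it is a direct sum of connected chains in the spaces $\mathbb F^C$, $C\in\pi$.

The diagonal torus preserves hits and weights, and the orbit of a chain has size $x^{n-|\pi|}$. Modulo $x^3$ we may therefore keep only those $\pi$ whose blocks have size at most three. Modulo $x$ only coordinate chains remain, which identifies $c_0$.

Fix $\pi$, the set of steps that raise the dimension, the block in which each such step occurs, and the set of hits. Since the $E_j$ are coordinate subspaces, intersection dimensions add over blocks. The corresponding part of the sum is therefore a fixed nonnegative power of $q$ times a product over the blocks. The factor for $C$ is
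$$\sum q^{\sum_j\dim(E_j\cap V^C_{j-1})},$$
summed over the connected chains $V^C_\bullet$ in $\mathbb F^C$ with the prescribed steps and hits. It suffices to show that for $|C|\le3$ this factor is a polynomial in $\mathbb N[x]$ independent of $q$.

This is clear if $|C|=1$ or no step occurs in $C$. Suppose that $|C|=2$, or that only one step occurs in $C$. Then the chain is determined by a line of full support. There are $x^{|C|-1}$ such lines, all with the same hits and weight.

In the remaining case $|C|=3$, and the chain is determined by a line $\langle v\rangle$ in a plane $\ker\varphi$. Thus $v_1\varphi_1+v_2\varphi_2+v_3\varphi_3=0$. Suppose two of the six coordinates vanish. Then either $v_k=\varphi_k=0$ for some $k$, or one of $v,\varphi$ has a single nonzero coordinate $k$. In both cases coordinate $k$ splits off. The connected chains therefore fall into seven classes:

* a generic class, where no coordinate vanishes, of size $x^2(q-2)=x^2(x-1)$;
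* six special classes, where exactly one specified coordinate vanishes, each of size $x^2$.

Intersection dimensions with coordinate subspaces are constant on each class. The class $v_k=0$ differs from the generic class only in that $\langle v\rangle$ lies in the coordinate plane $e_k^\perp$. The class $\varphi_k=0$ differs only in that $\ker\varphi$ contains $\langle e_k\rangle$. So each coordinate subspace distinguishes at most one special class from the generic one, and special classes have weight at least the generic weight.

At most three steps occur in $C$. Hence, if the generic class has the prescribed hits, so does some special class. With weights $q^a$ and $q^b$, where $b\ge a$, these two classes contribute
$$x^2\left[(x-1)q^a+q^b\right]=x^2q^a\left[x+(q^{b-a}-1)\right]\in\mathbb N[x].$$
Every other special class contributes $0$ or $x^2$ times a power of $q$. ∎

## 4. Proof of Theorem 3

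Call a family of subsets of a finite totally ordered set $\Omega$ *nested* if, whenever two members $R,R'$ contain $k$, the sets $R_{>k}=\{l\in R:l>k\}$ and $R'_{>k}$ are comparable under inclusion.

By [AF, HKS], the rows and columns of a chordal bipartite board can be ordered so that, for $i<i'$ and $k<l$,
$$(i,k),(i,l),(i',k)\in B\ \Longrightarrow\ (i',l)\in B.$$
Our counts are invariant under such reorderings, so we may assume that the rows $R_j$ are nested.

Conversely, a board with nested rows is chordal bipartite, since the first column of a long induced cycle would violate nestedness. The rows of a skew shape are intervals and so are nested. For $I_w$, relabel column $w_l$ as $l$. If row $i$ contains $k$, its part beyond $k$ is $\{l>k:w_l>w_i\}$, and these sets are comparable.

For $S\subseteq\Omega$, define $R^S=R\setminus\{\max(R\cap S)\}$, with $R^S=R$ if $R\cap S=\varnothing$. The next lemma says that nested families are stable under arbitrary hyperplane sections. It is a linear-algebra relative of Lehel's description of totally balanced hypergraphs by sequences of trees [Le].

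**Lemma 6.** Let $K$ have basis $(e_k)_{k\in\Omega}$, let $\mathcal R$ be nested, and put $E_R=\langle e_k:k\in R\rangle$. Let $0\ne\varphi\in K^*$ and $S=\{k:\varphi(e_k)\ne0\}$. Then $\ker\varphi$ has a basis $(e'_k)_{k\in\Omega\setminus\{\max S\}}$ such that
$$E_R\cap\ker\varphi=\langle e'_k:k\in R^S\rangle\quad\text{for all }R\in\mathcal R.$$
Moreover, the family $(R^S)_{R\in\mathcal R}$ is nested.

*Proof.* For $k\notin S$ put $e'_k=e_k$. Now let $k\in S$ with $k\neq\max S$. The nonempty sets among the $R\cap S_{>k}$ with $k\in R\in\mathcal R$ form a chain. Choose $p\in S_{>k}$ lying in all of them, and put
$$e'_k=e_k-\frac{\varphi(e_k)}{\varphi(e_p)}e_p.$$
By triangularity the $e'_k$ form a basis of $\ker\varphi$. By construction $e'_k\in E_R$ whenever $k\in R^S$. Since $\dim(E_R\cap\ker\varphi)=|R^S|$, the first claim follows.

For the second claim, suppose $R_{>k}\subseteq R'_{>k}$, and let $l\in R^S$ with $l>k$. Then $l\in R'$. If $l\in S$, then $R\cap S$ has an element larger than $l$, and this element also lies in $R'$. So $l\in(R')^S$ whether or not $l\in S$. ∎

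Exactly $x^{|S|-1}$ hyperplanes have a given support $S$. Apply the lemma repeatedly, fixing a basis at each stage. For each $\ell\le n$, this partitions the descending sequences $\mathbb F^n=K_0\supset\dots\supset K_\ell$, with $\operatorname{codim}K_a=a$, into classes. The classes are indexed by the sequences $(S_1,\dots,S_\ell)$ with
$$\varnothing\ne S_a\subseteq[n]\setminus\{\max S_1,\dots,\max S_{a-1}\}.$$
Such a class has $x^{\sum_a(|S_a|-1)}$ elements, and on it
$$\dim(E_R\cap K_a)=\left|(\cdots(R^{S_1})\cdots)^{S_a}\right|.\tag{7}$$
Neither the index set nor the numbers in (7) depend on $q$.

**The board $\overline B$.** Its row spaces are the $E_j^\perp$. Put $V_a=K_a^\perp$. Then
$$\dim(E_j^\perp\cap V_a)=a-|R_j|+\dim(E_j\cap K_a).$$
So hits and weights are constant on each class and independent of $q$. With $\ell=m$, Theorem 1(a) expresses $H_i(\overline B)$ as a fixed sum of terms $x^\alpha(1+x)^\beta$ with $\alpha,\beta\ge0$. With $\ell=r$, equation (6) does the same for $M_r(\overline B)$, once we fix which $r$ steps raise the dimension.

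**The board $B$.** We must sum over flags $V_0\subset\dots\subset V_\ell$, again with $\ell=m$ or $\ell=r$. Add the final segments $\{k,\dots,n\}$ to the family of rows. The enlarged family is still nested.

Complete each flag canonically: for $a>\ell$ put $V_a=V_{a-1}+\langle e_k\rangle$, where $k$ is largest with $e_k\notin V_{a-1}$. A complete flag arises this way exactly when, for each $a>\ell$, the space $V_a$ contains the smallest $\langle e_k,\dots,e_n\rangle$ not contained in $V_{a-1}$. With $K_a=V_{n-a}$, this is a condition on the numbers (7).

The canonical completions therefore form a union of classes, indexed independently of $q$. Hits and weights are again determined by (7). So $H_i(B)$ and $M_r(B)$ are also fixed sums of terms $x^\alpha(1+x)^\beta$. ∎

## 5. Proof of Theorem 4

Let $u=(10,9,\dots,1,20,19,\dots,11)$, and let $w$ be the concatenation of $u+40$, $u+20$ and $u$. An increasing subsequence of $w$ lies in one copy of $u$, which consists of two decreasing runs. So $w$ avoids 123. With $a=10$, the board $B=I_w$ consists of three $a\times a$ squares in disjoint rows and columns, and $n=6a$.

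Let $\nu_r(q)$ be the polynomial counting $a\times a$ matrices of rank $r$. Then $\sum_rN_r(B)y^r=(\sum_r\nu_ry^r)^3$. So (2) is an identity of polynomials, and we may evaluate it at a real number $q\in(0,1)$.

Write $(q)_N=\prod_{i=1}^N(1-q^i)$. Euler's identity gives $(q)_N=(q)_\infty\sum_{k\ge0}q^{k(N+1)}/(q)_k$. Hence
$$M_n(\overline B)=\frac{q^{\binom n2-3a^2}}{(1-q)^n}\sum_rN_r(B)\,(q)_{n-r}=\frac{q^{\binom n2}(q)_\infty}{(1-q)^n}\sum_{k\ge0}\frac{q^kz_k^3}{(q)_k},\tag{8}$$
where $z_k=q^{-a^2}\sum_r\nu_r\,q^{k(2a-r)}$.

At a prime power, $z_k$ counts the pairs of $a\times k$ matrices with $XY^T=0$. Indeed, for a nontrivial additive character $\psi$, that number is
$$q^{-a^2}\sum_{A,X,Y}\psi(\operatorname{tr}AXY^T)=q^{-a^2}\sum_Aq^{ak}\,\#\{X:AX=0\}=z_k,$$
where $A$ runs over all $a\times a$ matrices. Counting the same pairs by the row space of $X$ gives
$$z_k=\sum_{d=0}^k\binom kd_q\,q^{a(k-d)}\prod_{i=0}^{d-1}(q^a-q^i).$$
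This holds at all prime powers, hence identically. In particular $z_0=1$ and $z_1=2q^a-1$.

For $0<q<1$, the product vanishes if $d>a$, and otherwise has absolute value at most $q^{\binom d2}$. The $q$-binomial theorem then gives
$$|z_k|\le\prod_{i=0}^{k-1}(q^a+q^i).$$

Take $q=3/5$, so that $q^{10}<0.0061$. In the last sum of (8), the term $k=0$ is $1$, and the term $k=1$ is $\tfrac32(2q^{10}-1)^3<-1.44$. For $k\ge2$ the term is at most
$$b_k=\frac{q^k}{(q)_k}\prod_{i=0}^{k-1}(q^{10}+q^i)^3.$$
We have $b_2<\tfrac{45}{32}(0.61)^3<0.32$, and for $k\ge2$,
$$\frac{b_{k+1}}{b_k}=\frac{q(q^{10}+q^k)^3}{1-q^{k+1}}<\frac{0.6\,(0.367)^3}{0.784}<0.04.$$
The sum is therefore less than $1-1.44+0.32/0.96<0$. The prefactor in (8) is positive, so the polynomial $M_{60}(\overline{I_w})$ is negative at $q=3/5$. It must have a negative coefficient. ∎

## 6. Proof of Theorem 5

Throughout this section $q$ is odd. We first prove a signed identity for the dual spaces of matrices, and then apply the Fourier transform.

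For a subspace $E$ of a vector space, let $\operatorname{Sym}(E)$ and $\operatorname{Alt}(E)$ be the spaces of symmetric and alternating tensors in $E\otimes E$. We view tensors as matrices. For a symmetric $S$ of odd rank put $\chi(S)=0$. For rank $2s$ put
$$\chi(S)=q^{-s}\eta\big((-1)^s\delta\big),$$
where $\eta$ is the quadratic character and $\delta$ is the determinant of the nondegenerate part of $S$. In particular $\chi(0)=1$.

Let $\mathcal E=(E_v)$ be a family of subspaces indexed by the vertices of a tree. Call it *acyclic* if, for every edge $uv$, the sums $U,U'$ of the subspaces on the two sides of that edge satisfy $U\cap U'\subseteq E_u\cap E_v$. Put $\operatorname{Sym}(\mathcal E)=\sum_v\operatorname{Sym}(E_v)$, and define $\operatorname{Alt}(\mathcal E)$ likewise.

If $\mathcal E$ is acyclic and $y$ lies in some $E_v$, then the image family $\mathcal E/y$ in the quotient by $\langle y\rangle$ is acyclic. Indeed, if $y\in U$, then $U\cap(U'+\langle y\rangle)=(U\cap U')+\langle y\rangle$.

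**Lemma 7.** If $\mathcal E$ is acyclic, then $\dim\operatorname{Sym}(\mathcal E)-\dim\operatorname{Alt}(\mathcal E)=\dim\sum_vE_v$, and
$$\sum_{S\in\operatorname{Sym}(\mathcal E)}\chi(S)\,t^{\operatorname{rk}S}=\sum_{A\in\operatorname{Alt}(\mathcal E)}t^{\operatorname{rk}A}.$$

*Proof.* Induct on the number of vertices plus $\sum_v\dim E_v$. The base case is a single zero space.

Let $v$ be a leaf with neighbour $u$. If $E_v\subseteq E_u$, delete $v$. Otherwise write $E_v=E'\oplus\langle e\rangle$ with $E'\supseteq E_u\cap E_v$. If the tree has one vertex, take any hyperplane $E'$ of $E_v$.

Replacing $E_v$ by $E'$ gives an acyclic family $\mathcal E'$. By the condition at the edge $uv$, the vector $e$ is not in the sum of the members of $\mathcal E'$. So the elements of $\operatorname{Sym}(\mathcal E)$ and $\operatorname{Alt}(\mathcal E)$ are uniquely of the form
$$S=a\,ee^T+ey^T+ye^T+S',\qquad A=ey^T-ye^T+A',$$
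with $a\in\mathbb F$, $y\in E'$, $S'\in\operatorname{Sym}(\mathcal E')$ and $A'\in\operatorname{Alt}(\mathcal E')$. This proves the dimension formula. For the second formula we distinguish three kinds of terms.

*Terms with $a\ne0$.* Completing the square shows that $S$ is congruent to $(a)\oplus S''$, where $S''=S'-a^{-1}yy^T$. For fixed $a$ and $y$, the tensor $S''$ ranges over $\operatorname{Sym}(\mathcal E')$. For fixed $y$ and $S''$, the sum of $\chi(S)$ over $a\neq0$ vanishes. So these terms cancel.

*Terms with $a=0$ and $y=0$.* These match the alternating terms with $y=0$, by induction for $\mathcal E'$.

*Terms with $a=0$ and a fixed $y\ne0$.* Let $\bar S$ and $\bar A$ be the images of $S'$ and $A'$ modulo $y$. In a basis containing $y$, the terms of $S'$ or $A'$ that involve $y$ can be absorbed by changing $e$. Thus $S$ and $A$ are congruent to the direct sum of a hyperbolic plane with $\bar S$ and $\bar A$, respectively. Their ranks exceed those of $\bar S$ and $\bar A$ by two, and $\chi(S)=q^{-1}\chi(\bar S)$.

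The linear maps $\operatorname{Sym}(\mathcal E')\to\operatorname{Sym}(\mathcal E'/y)$ and $\operatorname{Alt}(\mathcal E')\to\operatorname{Alt}(\mathcal E'/y)$ are surjective. By the dimension formulas for $\mathcal E'$ and $\mathcal E'/y$, the fibres of the first are $q$ times as large as those of the second. This cancels the factor $q^{-1}$, and induction for $\mathcal E'/y$ matches these terms. ∎

Call $\lfloor\operatorname{rk}Q/2\rfloor$ the *half-rank* of $Q$. Part (i) of the next lemma uses the bordering argument of [L+, §§3–4].

**Lemma 8.** (i) Let $Q$ be a uniformly random symmetric matrix whose lower right $(n-1)\times(n-1)$ block is a fixed matrix $Q'$. Conditioning on $Q_{11}=0$ does not change the distribution of its half-rank.

(ii) For $0\le k\le n$, uniformly random symmetric and alternating $n\times n$ matrices with zero upper left $k\times k$ block have the same half-rank distribution.

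*Proof.* (i) Let $r=\operatorname{rk}Q'$, and let $v$ be the first column of $Q$ below $Q_{11}$. If $v\notin\operatorname{im}Q'$, the rank is $r+2$ for every $Q_{11}$. If $v=Q'u$, the rank is $r$ when $Q_{11}=u^TQ'u$ and $r+1$ otherwise. This affects the half-rank only when $r$ is odd. A nondegenerate quadratic form in an odd number $r$ of variables has $q^{r-1}$ zeros. So the equality has probability $1/q$ with or without the conditioning.

(ii) Let $\mu_{n,k}(t)$ be the probability generating function of the half-rank, in either case. Then $\mu_{0,0}=1$, and $\mu_{n,0}=\mu_{n,1}$ for $n\ge1$. The latter follows from (i) in the symmetric case and is trivial in the alternating case.

For $k\ge1$, the first row vanishes with probability $q^{k-n}$. Otherwise its kernel in $\langle e_2,\dots,e_n\rangle$ is a hyperplane containing $e_2,\dots,e_k$. The rank is then two plus the rank of the form restricted to this hyperplane. That restriction is uniform among the forms vanishing on $\langle e_2,\dots,e_k\rangle$. So in both cases
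$$\mu_{n,k}=q^{k-n}\mu_{n-1,k-1}+(1-q^{k-n})\,t\,\mu_{n-2,k-1},$$
with the second term absent when $k=n$. These relations determine $\mu_{n,k}$. ∎

The Fourier relation used next is a form of one found by Schmidt [Sc]. We derive it from the two lemmas.

*Proof of Theorem 5.* Let $\Phi(Q)$ be any function of the half-rank of $Q$, and let $\psi$ be a nontrivial additive character. For symmetric $S$, let $g(S)$ be the average of $\Phi(Q)\psi(\operatorname{tr}QS)$ over all symmetric $Q$. The analogous average over alternating $Q$, against an alternating matrix of rank $2s$, depends only on $s$. Call it $\alpha_s$.

The function $g$ is invariant under congruence and under nonzero scaling. For any symmetric $S'$ of size $n-1$, Lemma 8(i) gives
$$\sum_{a\in\mathbb F}g\big((a)\oplus S'\big)=\mathbb E\left[\Phi(Q)\psi(\operatorname{tr}Q'S')\mid Q_{11}=0\right]=g\big((0)\oplus S'\big).$$
Hence $g$ takes opposite values on the two congruence classes of each positive rank. In odd rank, scaling by a nonsquare exchanges these classes, so $g$ vanishes there. Thus there are constants $\gamma_s$ with $g(S)=\gamma_s\chi(S)$ whenever $S$ has half-rank $s$.

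The trace pairing is nondegenerate on symmetric matrices and on alternating matrices. For an acyclic family $\mathcal E$ in $\mathbb F^n$, orthogonality of characters and Lemma 7 give
$$\operatorname*{avg}_{\operatorname{Sym}(\mathcal E)^\perp}\Phi=\sum_{S\in\operatorname{Sym}(\mathcal E)}g(S)=\sum_{A\in\operatorname{Alt}(\mathcal E)}\gamma_{\operatorname{rk}A/2},\qquad
\operatorname*{avg}_{\operatorname{Alt}(\mathcal E)^\perp}\Phi=\sum_{A\in\operatorname{Alt}(\mathcal E)}\alpha_{\operatorname{rk}A/2}.$$
When $\mathcal E$ is the single space $\langle e_1,\dots,e_k\rangle$, the two averages agree by Lemma 8(ii). Taking $k=0,2,4,\dots$ in turn shows that $\gamma_s=\alpha_s$ for all $s\le n/2$. So the averages agree for every acyclic $\mathcal E$.

The maximal cliques of a chordal graph are the vertices of a tree in which the cliques containing any given vertex form a subtree [Ga]. The coordinate subspaces of these cliques therefore form an acyclic family $\mathcal E$. If $W$ is empty, take the single zero space.

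Now $\operatorname{Sym}(\mathcal E)^\perp$ and $\operatorname{Alt}(\mathcal E)^\perp$ are exactly the two spaces of matrices in the theorem. They have the same half-rank distribution, and the dimension of the first exceeds that of the second by $n-|W|$. ∎

## References

[AF] R. Anstee and M. Farber, Characterizations of totally balanced matrices, *J. Algorithms* 5 (1984).

[CGR] G. Cotardo, A. Gruica and A. Ravagnani, The diagonals of a Ferrers diagram, arXiv:2312.02508.

[CS] J. Chen and J. Selover, Positivity properties of $q$-hit numbers in the finite general linear group; announced at the MIT PRIMES conference, 2022.

[Ga] F. Gavril, The intersection graphs of subtrees in trees are exactly the chordal graphs, *J. Combin. Theory Ser. B* 16 (1974).

[Go] O. Gorodetsky, Statistics of entries of matrices from the general linear group over a finite field, arXiv:2610.29305.

[HKS] A. Hoffman, A. Kolen and M. Sakarovitch, Totally-balanced and greedy matrices, *SIAM J. Algebraic Discrete Methods* 6 (1985).

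[Le] J. Lehel, A characterization of totally balanced hypergraphs, *Discrete Math.* 57 (1985).

[L+] J. B. Lewis, R. I. Liu, A. H. Morales, G. Panova, S. V Sam and Y. X Zhang, Matrices with restricted entries and $q$-analogues of permutations, *J. Comb.* 2 (2011); arXiv:1011.4539.

[LM] J. B. Lewis and A. H. Morales, Rook theory of the finite general linear group, *Exp. Math.* 29 (2020); arXiv:1707.08192.

[R] A. Ravagnani, Duality of codes supported on regular lattices, with an application to enumerative combinatorics, *Des. Codes Cryptogr.* 86 (2018).

[Sc] K.-U. Schmidt, Symmetric bilinear forms over finite fields with applications to coding theory, *J. Algebraic Combin.* 42 (2015).

[St] J. Stembridge, Counting points on varieties over finite fields related to a conjecture of Kontsevich, *Ann. Comb.* 2 (1998).
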